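\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{propos}[subsection]{Proposition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}
\def\bbh{\mathbb{H}}
\def\bbr{\mathbb{R}}
\def\bbn{\mathbb{N}}
\def\PSL{{\rm PSL}}
\def\SL{{\rm SL}}
\def\cM{\mathcal M}
\def\cT{\mathcal T}
\def\vare{\varepsilon}

\begin{document}
\title[Benjamini-Schramm convergence of Teichm\"uller curves]{A short proof of Benjamini-Schramm convergence for Teichm\"uller curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mohammadi and Rafi that distinct
Teichm\"uller curves of a fixed genus Benjamini-Schramm converge to the
hyperbolic plane. In place of a limiting measure, we use the trace of a product
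of two parabolic matrices to compute the area of the thin part.
\end{abstract}

\maketitle

\section{Benjamini-Schramm convergence}\label{sec:BS}
Let $\bbh^2$ be the upper half plane with its metric $d$ of curvature $-1$.
Let $\Delta\subset\PSL_2(\bbr)$ be a lattice, and put $V=\bbh^2/\Delta$.
For $r>0$, the {\em thin part} $V_{<r}$ is the image in $V$ of
\[
\{z\in\bbh^2: d(z,\gamma z)<2r\text{ for some }\gamma\in\Delta\setminus\{e\}\}.
\]
If $\Delta$ is torsion free, this is where the injectivity radius is less than $r$.

A sequence $\{V_n:n\in\bbn\}$ of such quotients {\em Benjamini-Schramm converges}
to $\bbh^2$ if
\[
\frac{\area\bigl((V_n)_{<r}\bigr)}{\area(V_n)}\to0\quad\text{for every $r>0$.}
\]
In~\cite{MR} the definition is phrased on the quotient of the group.
The two versions agree, because the group acts properly and transitively on $\bbh^2$.

We write $\sys(V)$ for the infimum of the translation lengths of the hyperbolic
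elements of $\Delta$. This quantity ignores loops around cusps, but it
nevertheless controls the whole thin part.

\begin{propos}\label{prop:thin}
Suppose that $\Delta$ is torsion free and $\sys(V)\geq 4R$. Then
\begin{equation}\label{eq:thin}
\frac{\area(V_{<r})}{\area(V)}\leq\frac{\sinh r}{\sinh R}
\quad\text{for all $0<r\leq R$.}
\end{equation}
\end{propos}

\begin{proof}
For each parabolic fixed point $\xi$ of $\Delta$, let $p_\xi$ generate its
stabilizer, and put
\[
B_\xi(r)=\{z\in\bbh^2: d(z,p_\xi z)<2r\}.
\]
In coordinates where $p_\xi z=z+1$, we have
$\sinh\bigl(\tfrac12 d(z,p_\xi^kz)\bigr)=|k|/(2\operatorname{Im}z)$.
Thus $B_\xi(r)$ is the horoball $\{\operatorname{Im}z>1/(2\sinh r)\}$, and
$B_\xi(r)/\langle p_\xi\rangle$ has area $2\sinh r$.
For $r\leq R$, a nontrivial element moving a point by less than $2r$ must be
parabolic. The same formula therefore shows that the preimage of $V_{<r}$ is
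$\bigcup_\xi B_\xi(r)$.

We claim that these horoballs are pairwise disjoint. Suppose that
$z\in B_\xi(R)\cap B_\eta(R)$ with $\xi\neq\eta$. Conjugate so that $\xi=\infty$
and $\eta=0$. After inverting $p_\eta$ if necessary,
\[
p_\xi=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
p_\eta=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad st>0.
\]
Then $\tr(p_\xi p_\eta)=2+st>2$, so $p_\xi p_\eta$ is hyperbolic.
By the triangle inequality it moves $z$ by less than $4R$, contrary to
$\sys(V)\geq4R$.

Hence, if $V$ has $N$ cusps, then $\area(V_{<r})=2N\sinh r$ for all $r\leq R$.
Taking $r=R$ gives $2N\sinh R\leq\area(V)$, and~\eqref{eq:thin} follows.
\end{proof}

It is a classical observation that overlapping horoballs produce a short closed
geodesic. It underlies the systole bounds for cusped surfaces of Schmutz
Schaller~\cite{Schmutz} and Adams~\cite{Adams}, and a closely related computation
for Veech groups is in~\cite[Prop.~3.1]{SW}.

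Proposition~\ref{prop:thin} is applied to Teichm\"uller curves in
\S\ref{sec:moduli}. The proof of the main result, Theorem~\ref{thm:main}, is
completed in \S\ref{sec:proof}. We do not treat the results of~\cite{MR} on
homogeneous spaces.

\section{The moduli space of Riemann surfaces}\label{sec:moduli}
Fix $g\geq2$. We write $\cT_g$ for Teichm\"uller space, $\Mod_g$ for the mapping
class group, and $\cM_g=\cT_g/\Mod_g$. The Teichm\"uller metric is normalized by
$d(x,y)=\log K(x,y)$, where $K(x,y)$ is the least dilatation of a quasiconformal
map from $x$ to $y$ respecting the markings.

With this normalization, a nonzero holomorphic quadratic differential generates a
holomorphic isometric embedding $\bbh^2\to\cT_g$. Its image $D$ is a
{\em Teichm\"uller disk}. (Every isometric copy of $\bbh^2$ in $\cT_g$ is of this
form~\cite{Ant}.) If the stabilizer of $D$ in $\Mod_g$ acts on $D$ through a
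lattice $\Delta$, then $V=D/\Delta$ is a {\em Teichm\"uller curve}. Disks in one
$\Mod_g$-orbit define the same curve.

Let $\Gamma\subset\Mod_g$ be a torsion free subgroup of finite index, and put
$\widehat\cM_g=\cT_g/\Gamma$. A {\em lift} $\widehat V$ of $V$ to $\widehat\cM_g$
is the quotient of a disk defining $V$ by its stabilizer in $\Gamma$.
Since $\Gamma$ acts freely on $\cT_g$, this is a hyperbolic surface of finite
area. It covers $V$, so $\sys(\widehat V)\geq\sys(V)$.

\begin{thm}[{\cite[Thm.~3.1]{MR}}]\label{thm:main}
Suppose that $V_1,V_2,\ldots$ are pairwise distinct Teichm\"uller curves in
$\cM_g$. For any choice of lifts $\widehat V_n$ to $\widehat\cM_g$, the sequence
$\{\widehat V_n\}$ Benjamini-Schramm converges to $\bbh^2$.
\end{thm}

Mohammadi and Rafi work in strata of Abelian differentials. They apply the
equidistribution theorem of~\cite{EMM}, and then show by a dimension count that
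almost every point of the limit has trivial stabilizer.

They also report that Leininger and Wright independently found a proof without
measure classification, based on the fact that $\sys(V_n)\to\infty$. We use the
same fact, and the idea of applying it here is due to Leininger and Wright. The
published tool for passing from that fact to the theorem is the criterion of
Fr\k{a}czyk and Raimbault~\cite[Prop.~2.4]{FR}. Its proof takes a weak limit of
invariant random subgroups and invokes a theorem of Osin on their limit sets, and
it gives no rate.

Our simplification is to replace this passage by Proposition~\ref{prop:thin}.
The resulting proof uses no limiting measure and no invariant random subgroups,
covers all quadratic differentials, and is quantitative. The argument of Leininger
and Wright is not reproduced in~\cite{MR} and we know of no written account, so we
cannot say how it treats the cusps or rule out an overlap on this step.

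\medskip

For $x\in\cT_g$ and an essential simple closed curve $c$, let $\ell_x(c)$ be the
hyperbolic length of the geodesic isotopic to $c$. We use only the following
textbook facts.

\begin{enumerate}
\item Two distinct points of $\cT_g$ lie in exactly one Teichm\"uller disk.
This is Teichm\"uller's theorem~\cite[Ch.~11]{FM}.

\item If $\phi\in\Mod_g$ translates a Teichm\"uller geodesic by a positive amount,
then $\phi$ is pseudo-Anosov~\cite{Bers}. Consequently, no nonzero power of $\phi$
fixes the isotopy class of an essential simple closed curve, and $\phi$ translates
no other geodesic, its invariant foliations being unique~\cite[Exp.~12]{FLP}.

\item Wolpert's inequality $\ell_y(c)\leq e^{d(x,y)}\ell_x(c)$
holds for all $x$, $y$ and $c$~\cite[Lemma~12.5]{FM}.

\item By the collar lemma, for each $x$ at most $3g-3$ isotopy classes $c$ satisfy
$\ell_x(c)\leq1$~\cite[Thm.~4.1.6]{Buser}.

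\item Closed balls in $\cT_g$ are compact, and $\Mod_g$ acts properly
discontinuously. By Mumford's criterion, for each $\vare>0$ there is a compact set
$Q_\vare\subset\cT_g$ whose translates cover
$\{x:\ell_x(c)\geq\vare\text{ for all }c\}$~\cite[Ch.~11--12]{FM}.
\end{enumerate}

\subsection{Few Teichm\"uller curves have a short geodesic}
The next statement is a form of the finiteness theorem of
Arnoux--Yoccoz~\cite{AY} and Ivanov~\cite{Ivanov}; see also~\cite[Prop.~1.5]{SW}.
We include the standard argument, as in~\cite[Thm.~14.9]{FM}, so that the whole
proof is on the page.

\begin{propos}\label{prop:finite}
For every $L>0$, only finitely many Teichm\"uller curves $V$ in $\cM_g$ satisfy
$\sys(V)<L$.
\end{propos}

\begin{proof}
Let $V=D/\Delta$ be such a curve. Some $\phi\in\Mod_g$ translates a geodesic of $D$
by a positive amount less than $L$. Choose $x$ on this geodesic, and put
$\vare=e^{-(3g-3)L}$. If $\ell_x(c)<\vare$ for some $c$, then by~(3)
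\[
\ell_x(\phi^jc)=\ell_{\phi^{-j}x}(c)\leq e^{jL}\vare\leq1
\quad\text{for $0\leq j\leq3g-3$.}
\]
These $3g-2$ classes are distinct by~(2), which contradicts~(4).

Hence, after translating $D$ and conjugating $\phi$, we may assume that
$x\in Q_\vare$. Then $\phi$ belongs to
\[
\{\psi\in\Mod_g: d(y,\psi y)\leq L\text{ for some }y\in Q_\vare\}.
\]
This set does not depend on $V$, and it is finite by~(5). Finally, $\phi$
determines the geodesic by~(2), and the geodesic determines $D$ by~(1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Let $0<r\leq R$. By Proposition~\ref{prop:finite}, we have
$\sys(\widehat V_n)\geq\sys(V_n)\geq4R$ for all but finitely many $n$.
Proposition~\ref{prop:thin} then gives
\[
\limsup_{n\to\infty}
\frac{\area\bigl((\widehat V_n)_{<r}\bigr)}{\area(\widehat V_n)}
\leq\frac{\sinh r}{\sinh R}.
\]
Letting $R\to\infty$ proves the theorem.\qed

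\subsection{A rate of convergence}
The remaining two subsections are complements, and are not needed for
Theorem~\ref{thm:main}.

Let $r>0$ and $0<\delta<1$. Call a Teichm\"uller curve $V$ {\em exceptional} if some
lift satisfies $\area(\widehat V_{<r})>\delta\area(\widehat V)$. Define $R$ by
$\sinh R=\delta^{-1}\sinh r$. By Proposition~\ref{prop:thin}, an exceptional curve
has $\sys(V)<4R$. By~(1) and~(2), it is therefore determined by a pseudo-Anosov
conjugacy class of translation length less than $4R$.

Eskin and Mirzakhani~\cite{EM} showed that the number of such classes of
translation length at most $L$ is $O_g(e^{(3g-3)L})$, in our normalization.
Since $e^R\leq1+2\sinh R$, the number of exceptional curves in $\cM_g$ is
\[
O_g\Bigl(\bigl(1+\delta^{-1}\sinh r\bigr)^{12g-12}\Bigr).
\]

\subsection{The torsion free cover is unnecessary}
Together with Proposition~\ref{prop:finite}, the following shows that the orbifolds
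$V_n$ themselves Benjamini-Schramm converge to $\bbh^2$. Commutators are used in a
similar way in~\cite[Prop.~3.3]{SW}.

\begin{propos}
The inequality~\eqref{eq:thin} holds for every lattice
$\Delta\subset\PSL_2(\bbr)$ with $\sys(V)\geq8R$.
\end{propos}

\begin{proof}
We follow the proof of Proposition~\ref{prop:thin}, now letting $\xi$ range also
over the elliptic fixed points. If the stabilizer of $\xi\in\bbh^2$ has order $m$,
let $p_\xi$ be the rotation by $2\pi/m$ about $\xi$. Then
\[
\sinh\bigl(\tfrac12d(z,p_\xi^kz)\bigr)=|\sin(k\pi/m)|\sinh d(z,\xi).
\]
So the preimage of $V_{<r}$ is again $\bigcup_\xi B_\xi(r)$ for $r\leq R$.
For elliptic $\xi$, the set $B_\xi(r)$ is a ball whose radius $\rho$ satisfies
$\sin(\pi/m)\sinh\rho=\sinh r$, and
\[
\area\bigl(B_\xi(r)/\langle p_\xi\rangle\bigr)
=\frac{2\pi}{m}(\cosh\rho-1)
=\frac{2\pi\tanh(\rho/2)}{m\sin(\pi/m)}\,\sinh r.
\]
Thus, for every $\xi$, the area of $B_\xi(r)/\langle p_\xi\rangle$ divided by
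$\sinh r$ is nondecreasing in $r$. Summing over the $\Delta$-orbits of fixed points
gives~\eqref{eq:thin}, provided that the sets $B_\xi(R)$ are pairwise disjoint.

Let $\xi\neq\eta$, so that $p_\eta$ does not fix $\xi$. If $p_\xi z=z+1$, then
$\tr[p_\xi,p_\eta]=2+c^2$, where $c\neq0$ is the lower left entry of $p_\eta$.
If $p_\xi$ is elliptic, use the disk model centered at $\xi$. Then
$\tr[p_\xi,p_\eta]=2+4|b|^2\sin^2(\pi/m)$, where $b\neq0$ is the upper right entry
of $p_\eta\in{\rm SU}(1,1)$. In both cases the commutator is hyperbolic. It would
move a point of $B_\xi(R)\cap B_\eta(R)$ by less than $8R$, so this intersection
is empty.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams}
C.~Adams, \emph{Maximal cusps, collars, and systoles in hyperbolic surfaces},
Indiana Univ. Math. J. \textbf{47} (1998), 419--437.

\bibitem{Ant}
S.~M. Antonakoudis, \emph{Isometric disks are holomorphic},
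Invent. Math. \textbf{207} (2017), 1289--1299.

\bibitem{AY}
P.~Arnoux and J.-C. Yoccoz, \emph{Construction de diff\'eomorphismes
pseudo-Anosov}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{292} (1981), 75--78.

\bibitem{Bers}
L.~Bers, \emph{An extremal problem for quasiconformal mappings and a theorem by
Thurston}, Acta Math. \textbf{141} (1978), 73--98.

\bibitem{Buser}
P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces},
Progress in Mathematics, vol.~106, Birkh\"auser, 1992.

\bibitem{EM}
A.~Eskin and M.~Mirzakhani, \emph{Counting closed geodesics in moduli space},
J. Mod. Dyn. \textbf{5} (2011), 71--105.

\bibitem{EMM}
A.~Eskin, M.~Mirzakhani, and A.~Mohammadi, \emph{Isolation, equidistribution, and
orbit closures for the $\SL(2,\bbr)$ action on moduli space},
Ann. of Math. (2) \textbf{182} (2015), 673--721.

\bibitem{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups},
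Princeton Mathematical Series, vol.~49, Princeton University Press, 2012.

\bibitem{FLP}
A.~Fathi, F.~Laudenbach, and V.~Po\'enaru, \emph{Thurston's work on surfaces},
Mathematical Notes, vol.~48, Princeton University Press, 2012.

\bibitem{FR}
M.~Fr\k{a}czyk and J.~Raimbault, \emph{Betti numbers of Shimura curves and
arithmetic three-orbifolds}, Algebra Number Theory \textbf{13} (2019), 2359--2382.
Numbering as in arXiv:1810.10515.

\bibitem{Ivanov}
N.~V. Ivanov, \emph{Coefficients of expansion of pseudo-Anosov homeomorphisms},
Zap. Nauchn. Sem. LOMI \textbf{167} (1988), 111--116.

\bibitem{MR}
A.~Mohammadi and K.~Rafi, \emph{Benjamini-Schramm convergence of periodic orbits},
Geom. Dedicata \textbf{216} (2022), Paper No.~57.
Cited from arXiv:2108.07010.

\bibitem{Schmutz}
P.~Schmutz, \emph{Congruence subgroups and maximal Riemann surfaces},
J. Geom. Anal. \textbf{4} (1994), 207--218.

\bibitem{SW}
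J.~Smillie and B.~Weiss, \emph{Finiteness results for flat surfaces: large cusps
and short geodesics}, Comment. Math. Helv. \textbf{85} (2010), 313--336.
Numbering as in arXiv:0802.0919.

\end{thebibliography}

\end{document}
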